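\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cond}{\,\vert\,}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}

\begin{document}

\title{A Short Proof of the Rate Region of Erasure Broadcast Channels with Cache and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the delivery of files over a $K$-user erasure broadcast channel with state feedback, when the caches of the users have been filled by decentralized placement. Ghorbel, Kobayashi, and Yang gave the rate region for $K\le 3$, for symmetric networks, and for one-sided fair rate vectors. We give a short, self-contained proof that covers the three cases with one code. The code arranges its transmissions on a $K$-dimensional grid and sends plain sums of packets. The users decode by back-substitution, so no rank argument and no condition on the field size are needed. The transmission lengths come from a geometric series. The proof also applies to correlated erasures and to centralized placement.
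\end{abstract}

\section{Introduction}

When users store parts of popular files in advance, one coded transmission can serve several different requests \cite{MN14,MN15}. A lossy broadcast link with feedback offers a similar gain, because a packet that misses its destination may be overheard by other users. For the erasure broadcast channel (EBC) without caches, the feedback capacity region was found for two users in \cite{GT09}. Wang \cite{Wang12} and Gatzianas et al.\ \cite{GGT13} found it for three users, for symmetric channels, and for one-sided fair rates. Both works use linear codes over a large field and must show that every user collects a system of full rank. Chang and Wang \cite{CW20} later recovered these cases with a sequential linear scheme over a field of size at least $K$. XOR-only codes with instantaneous decoding were studied in \cite{AGGT12}, where they are shown to be optimal for four users with i.i.d.\ erasures. With receiver side information, a general outer bound is given in \cite{PG13}, and two-user channels are treated in \cite{PG13,VLWL21}.

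Ghorbel, Kobayashi, and Yang \cite{GKY15,GKY16} combined the two gains. Their main result \cite[Theorem 1]{GKY16} is the rate region under decentralized placement in the same three cases. Its achievability proof takes the code of \cite{Wang12,GGT13} as a building block and then splits into cases. One-sided fair rates are handled by a recursion for the sub-phase lengths, an inclusion--exclusion formula, an induction over subsets, and a comparison of permutations. Symmetric networks are handled through the vertices of the region and the capacities of higher-order messages. The three-user case is left as an extension of a separate scheme in \cite{Wang12}.

In this work, we prove the whole theorem directly, for every field size. The proof rests on two ideas.
\begin{itemize}
\item \emph{Follow one packet.} After $r$ repetitions, a packet is still unknown to user $j$ with probability $(1-p_j)\delta_j^r$, where $p_j$ is the caching probability and $\delta_j$ the erasure probability. Summing over $r$ gives all the transmission lengths. The three cases then become instances of one ordering condition.
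\item \emph{Move the packets of different users in different directions.} Transmissions take place at the points of a $K$-dimensional grid, and the undelivered packets of user $k$ move along the $k$-th axis. This makes the equations of every user triangular. It also fixes the traffic at each point before the transmissions there begin, so the three-user case needs no special schedule.
\end{itemize}

Several ingredients are borrowed. Adding packets that are known to each other's destinations is the delivery rule of \cite{MN15}. Replacing an undelivered packet by the coded symbol just sent, while enlarging its set of overhearing users, is Wang's packet evolution \cite{Wang12}. Ranking three users, and letting packets overheard by all others fill spare room in lower-order transmissions, also go back to the three-user analysis in \cite{Wang12}. The converse is the usual genie-aided argument \cite{Wang12,GGT13,PG13,GKY16}, written compactly. The grid is in the spirit of the symbol extensions of \cite{CJ08} and of zigzag decoding \cite{GK08}. We have not seen it used for this channel, nor an XOR-only code proved optimal in these cases for all $K$.

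Section~\ref{sec:model} states the model and the theorem, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:single} studies the repetition of a single packet, which is the building block of the achievability proof in Section~\ref{sec:ach}. Sections~\ref{sec:ext} and~\ref{sec:example} contain extensions and an example.

We write $[k]=\{1,\dots,k\}$, $X^n=(X_1,\dots,X_n)$, $X_{\Ic}=(X_i)_{i\in\Ic}$, and $\bar p=1-p$. The $k$-th unit vector is $e_k$, and $0^0=1$. Entropies are taken to base $q$, so that they are measured in packets.

\section{System Model and Main Results}\label{sec:model}

\subsection{System model and definitions}

A server holds $N\ge K$ independent, uniformly distributed files. File $W_i$ consists of $F_i$ packets, each an element of a fixed finite field $\FF_q$. As in \cite{GKY16}, the $K$ users have distinct demands, and we name the files so that user $k$ requests $W_k$.

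In slot $l$ the server sends $X_l\in\FF_q$. The state $S_l\subseteq[K]$ is the set of users who receive it: $Y_{k,l}=X_l$ if $k\in S_l$, and $Y_{k,l}$ is an erasure otherwise. The states are i.i.d.\ and independent of the files and the caches. The events $\{k\notin S_l\}$, $k\in[K]$, are independent and have probabilities $\delta_k<1$.

In a scheme of length $n$, the input $X_l$ is a function of the requested files and $S^{l-1}$. User $k$ estimates $W_k$ from $Y_k^n$, $S^n$, and its cache $Z_k$. A vector $\Rv=(R_1,\dots,R_K)\ge0$ is \emph{achievable} if there are schemes with $n\to\infty$, vanishing error probability, and $\liminf F_k/n\ge R_k$ for all $k$. The \emph{rate region} is the closure of the set of achievable vectors.

\subsection{Decentralized content placement}

Independently of the other users, user $j$ stores a uniformly chosen fraction $p_j\in[0,1]$ of the packets of each file \cite{MN15}. We ignore the rounding of $p_jF_i$. The pattern $\Cc$, which records who stores which positions, is independent of the file contents and is known to the server and the users.

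Let $\Lc_{\Ac}(W_k)$ be the part of $W_k$ stored by exactly the users in $\Ac$. Let $A_0$ be a random subset of $[K]$ that contains each $j$ independently with probability $p_j$. Then $|\Lc_{\Ac}(W_k)|$ has mean $F_k\Pr(A_0=\Ac)$, and by the law of large numbers
\begin{align}\label{eq:placement}
|\Lc_{\Ac}(W_k)|=F_k\Pr(A_0=\Ac)+o(F_k)
\end{align}
in probability as $F_k\to\infty$.

\subsection{Main results}

\begin{definition}
The network is \emph{symmetric} if $\delta_1=\dots=\delta_K$ and $p_1=\dots=p_K$.
\end{definition}

\begin{definition}
The vector $\Rv$ is \emph{one-sided fair} if, whenever $i\neq j$ and $\delta_i\ge\delta_j$,
\begin{align}\label{eq:fair}
\delta_iR_i\ge\delta_jR_j\qquad\text{and}\qquad \bar p_i\,p_jR_i\ge\bar p_j\,p_iR_j .
\end{align}
\end{definition}

The second inequality is the condition $\frac{\bar p_i}{p_i}R_i\ge\frac{\bar p_j}{p_j}R_j$ of \cite{GKY16} with the denominators cleared, so that empty caches are allowed. For nonempty $\Ic\subseteq[K]$, put
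\begin{align}
w_{\Ic}=\frac{\prod_{j\in\Ic}\bar p_j}{1-\prod_{j\in\Ic}\delta_j}.
\end{align}

\begin{theorem}[{\cite[Theorem 1]{GKY16}}]\label{thm:main}
Suppose that $K\le3$, or that the network is symmetric, or that $\Rv$ is one-sided fair. Then $\Rv$ lies in the rate region if and only if
\begin{align}\label{eq:region}
\sum_{k=1}^K w_{\{\pi_1,\dots,\pi_k\}}R_{\pi_k}\le1\qquad\text{for every permutation $\pi$ of $[K]$.}
\end{align}
\end{theorem}

The code in our proof uses only addition and subtraction in $\FF_q$. When $q$ is a power of $2$, including $q=2$, it uses only XOR.

\section{Converse}\label{sec:converse}

We show that \eqref{eq:region} is necessary for all parameters. After renumbering the users, we may take $\pi$ to be the identity. Consider a scheme with error probability $\epsilon_n$, and define
\[
G_k=(\Cc,W_{[k-1]},Z_{[k]}),\qquad G_{k,l}=(G_k,Y_{[k]}^{l-1},S^{l-1}),\qquad G_{K+1,l}=(G_{K,l},W_K).
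\]
Given $G_k$, the packets of $W_k$ stored by no user in $[k]$ are independent and uniform, and the others are known. Hence $H(W_k\cond G_k)=F_k\prod_{j\le k}\bar p_j$. By Fano's inequality,
\begin{align}\label{eq:fano}
I(W_k;Y_{[k]}^n,S^n\cond G_k)\ge\max\Bigl\{0,\ \Bigl(\prod_{j\le k}\bar p_j-\epsilon_n\Bigr)F_k-1\Bigr\}.
\end{align}
The state $S_l$ is independent of $(W_k,X_l,G_{k,l})$. The outputs $Y_{[k],l}$ reveal $X_l$ when $S_l$ meets $[k]$, and reveal nothing otherwise. The chain rule therefore gives
\begin{align}\label{eq:chain}
\frac{I(W_k;Y_{[k]}^n,S^n\cond G_k)}{1-\prod_{j\le k}\delta_j}
=\sum_{l=1}^n I(W_k;X_l\cond G_{k,l})
\le\sum_{l=1}^n\bigl[H(X_l\cond G_{k,l})-H(X_l\cond G_{k+1,l})\bigr],
\end{align}
where the inequality holds because $G_{k+1,l}$ contains $(G_{k,l},W_k)$. Summed over $k$, the right side telescopes to at most $\sum_lH(X_l)\le n$. Inserting \eqref{eq:fano}, dividing by $n$, and letting $n\to\infty$ yields \eqref{eq:region}.

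\section{Broadcasting a Single Packet}\label{sec:single}

Suppose that one packet is sent again and again without coding. The set of users who hold it after $r$ slots is distributed as
\[
A_r=A_0\cup S_1\cup\dots\cup S_r .
\]
The events $\{j\notin A_r\}$, $j\in[K]$, are independent and have probabilities $a_j(r)=\bar p_j\delta_j^r$. For $\Ac\subsetneq[K]$, let
\[
\mu(\Ac)=\sum_{r\ge0}\Pr(A_r=\Ac)
\]
be the mean time during which exactly the users in $\Ac$ hold the packet. For every nonempty $\Ic\subseteq[K]$,
\begin{align}\label{eq:geometric}
\sum_{\Ac:\,\Ac\cap\Ic=\emptyset}\mu(\Ac)=\sum_{r\ge0}\Pr(A_r\cap\Ic=\emptyset)=\sum_{r\ge0}\prod_{j\in\Ic}\bar p_j\delta_j^r=w_{\Ic}.
\end{align}
This is the identity that \cite{GKY16} obtains from a recursion for the sub-phase lengths.

\subsection{One condition for the three cases}

\begin{definition}
The vector $\Rv$ is \emph{ordered} if the users can be numbered so that
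\begin{align}\label{eq:ordered}
R_i\,\mu(\Jc\setminus\{i\})\ge R_j\,\mu(\Jc\setminus\{j\})\qquad\text{whenever } i<j \text{ and } \{i,j\}\subseteq\Jc\subsetneq[K].
\end{align}
\end{definition}

Note that nothing is required for $\Jc=[K]$.

\begin{lemma}\label{lem:cases}
In each of the three cases of Theorem~\ref{thm:main}, $\Rv$ is ordered.
\end{lemma}

\begin{proof}
For $K\le2$ the condition is empty. For $K=3$ it reads $R_i\mu(\{j\})\ge R_j\mu(\{i\})$ for $i<j$. To satisfy it, list first the users with $\mu(\{i\})=0$, and then the others by decreasing $R_i/\mu(\{i\})$.

In the one-sided fair case, number the users by decreasing $\delta_i$. In the symmetric case, number them by decreasing $R_i$. Either way, $\delta_i\ge\delta_j$ and \eqref{eq:fair} hold for all $i<j$. We compare the two sides of \eqref{eq:ordered} term by term in $r$. The users other than $i$ and $j$ contribute the same factor to both sides, so it suffices to show that
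\begin{align}\label{eq:termwise}
R_i\,a_i(r)\bigl(1-a_j(r)\bigr)\ge R_j\,a_j(r)\bigl(1-a_i(r)\bigr).
\end{align}
Since $1-a_j(r)=p_j+\bar p_j(1-\delta_j^r)$, the left side equals
\[
\delta_i^r\cdot(\bar p_i\,p_jR_i)\;+\;(\bar p_i\bar p_j)\cdot(\delta_i^rR_i)\cdot(1-\delta_j^r).
\]
The second term vanishes for $r=0$. In every remaining term, exchanging $i$ and $j$ increases none of the displayed factors, by \eqref{eq:fair} and $\delta_i\ge\delta_j$. This proves \eqref{eq:termwise}.
\end{proof}

\subsection{Sharing the time among sets of users}

\begin{lemma}\label{lem:time}
Let $\Rv$ be ordered and satisfy \eqref{eq:region}. Then there are numbers $t_{\Jc}\ge0$, indexed by the nonempty sets $\Jc\subseteq[K]$ and summing to $1$, such that for every $k$
\begin{align}
t_{\Jc}&\ge R_k\,\mu(\Jc\setminus\{k\})\qquad\text{if } k\in\Jc\subsetneq[K],\label{eq:each}\\
\sum_{\Jc\ni k}t_{\Jc}&\ge R_k\,w_{\{k\}}.\label{eq:total}
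\end{align}
\end{lemma}

\begin{proof}
Number the users as in \eqref{eq:ordered}. For $\Jc\ne[K]$, put $t_{\Jc}=R_i\mu(\Jc\setminus\{i\})$ with $i=\min\Jc$. Then \eqref{eq:each} holds.

The sets with minimum $i$ are the sets $\Ac\cup\{i\}$ with $\Ac\cap[i]=\emptyset$. By \eqref{eq:geometric} and \eqref{eq:region}, the numbers defined so far sum to at most $\sum_iR_iw_{[i]}\le1$. Let $t_{[K]}$ be the remainder. Grouping the sets by their minimum in the same way,
\[
\sum_{\Jc\not\ni k}t_{\Jc}=\sum_{i\ne k}R_i\,w_{[i]\cup\{k\}}\le1-R_kw_{\{k\}}.
\]
The inequality is \eqref{eq:region} for the permutation that lists $k$ first and the other users in increasing order. This gives \eqref{eq:total}.
\end{proof}

\section{Achievability}\label{sec:ach}

By Section~\ref{sec:converse} and Lemma~\ref{lem:cases}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:ordered}
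Every ordered vector $\Rv$ that satisfies \eqref{eq:region} lies in the rate region.
\end{theorem}

\subsection{Proposed delivery scheme}

Take the numbers $t_{\Jc}$ of Lemma~\ref{lem:time}, fix positive integers $B$ and $m$, and let $F_k=\lceil mB^KR_k\rceil$. The points $c$ of the grid $[B]^K$ are called \emph{cells}. Each cell has its own \emph{frame} of slots, with $\lceil m(t_{\Jc}+1/B)\rceil$ slots of \emph{type} $\Jc$ for every nonempty $\Jc\subseteq[K]$. A slot of type $\Jc$ has one \emph{seat} for each user in $\Jc$.

The server keeps track of the undelivered data by means of \emph{parcels}. A parcel has an owner $k$, a value $v\in\FF_q$, and a label $\Ac\subseteq[K]\setminus\{k\}$. The label lists the users who will be able to cancel $v$. The parcel is \emph{full} if $\Ac=[K]\setminus\{k\}$.

\begin{enumerate}
\item \emph{Initialization.} For each $k$ and each $\Ac\not\ni k$, the packets of $\Lc_{\Ac}(W_k)$ become the values of parcels with owner $k$ and label $\Ac$. These parcels are spread over the cells as evenly as possible.

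\item \emph{Grid phase.} The server visits the cells in lexicographic order and does the following at cell $c$.
\begin{enumerate}
\item It gives every parcel at $c$ a separate seat, belonging to the parcel's owner, in the frame of $c$. A parcel of user $k$ with label $\Ac$ that is not full must sit in a slot of type $\Ac\cup\{k\}$. The full parcels of user $k$ take any of the remaining seats of user $k$. If this is impossible, the scheme fails.
\item In each slot of the frame, it sends the sum $x$ of the values seated there. An empty seat contributes $0$.
\item Let $S$ be the state of that slot, and consider a parcel of user $k$ seated there, with value $v$ and label $\Ac$. If $k\in S$, the parcel is removed. Otherwise it moves to $c+e_k$ with label $\Ac\cup S$. Its new value is $v$ if it was already full, and $x$ if it was not.
\end{enumerate}

\item \emph{Final phase.} The value of each parcel that has left the grid is repeated, uncoded, until its owner receives it. This phase has $\lceil\gamma mB^{K-1}\rceil$ slots, where $\gamma=2K/(1-\max_k\delta_k)$. If they do not suffice, the scheme fails.
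\end{enumerate}

All choices are made by a fixed rule that ignores the values. From $\Cc$ and $S^n$, each user can therefore reconstruct the position, label, and seat of every parcel at all times.

To see why the parcels move apart, let $K=3$ and $q=2$, and suppose that $x=v_1+v_2$ is received by user $3$ alone. The parcels of users $1$ and $2$ both take the value $x$, and adding them again would produce $0$. On the grid they leave in different directions and never meet again.

\subsection{Decoding}

\begin{lemma}\label{lem:decode}
If the scheme does not fail, every user recovers its file.
\end{lemma}

\begin{proof}
Fix a user $k$, and call $h(c)=\sum_{j\ne k}c_j$ the \emph{height} of cell $c$. A parcel of user $k$ stays at one height, whereas every other parcel gains height at each move. We prove the following claim by strong induction on the height:
\begin{quote}
For every slot whose type contains $k$, user $k$ can compute both the symbol $x$ sent in that slot and the value $v$ in its own seat (with $v=0$ if the seat is empty).
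\end{quote}

Consider such a slot at height $h$, and a parcel of another user seated in it. By the seating rule, the label of this parcel contains $k$. There are two possibilities.
\begin{itemize}
\item Its value has never been replaced. Then its label is the initial one, so the value is in the cache of user $k$.
\item Its value was last replaced in a slot of some type $\Jc'$ and state $S'$, at a height below $h$. Then the value is the symbol sent in that slot, and the label is contained in $\Jc'\cup S'$. If $k\in S'$, user $k$ received this symbol. If $k\in\Jc'$, it knows the symbol by induction.
\end{itemize}
Hence user $k$ knows $x-v$ in every slot at height $h$ whose type contains $k$. This settles the slots in which its seat is empty. In the other slots, it suffices to know one of $x$ and $v$.

Now take a parcel of user $k$ at height $h$ and go through its slots from last to first. In its last slot of the grid phase, either user $k$ received $x$, or the outgoing value was delivered in the final phase. In any earlier slot, the outgoing value is the value seated in the parcel's next slot, which has just been computed. An outgoing value is always $x$ or $v$. So in each slot user $k$ knows one of the two, and hence both. This proves the claim.

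In the first slot of each parcel, $v$ is the original packet. Thus user $k$ obtains every packet of $W_k$ that is not in its cache.
\end{proof}

\subsection{Transmission length}

\begin{lemma}\label{lem:count}
For fixed $B$, the probability that the scheme fails tends to $0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
All $o(m)$ terms below are in probability. The number of cells is fixed, so we may argue by induction over the cells in the order in which they are visited.

The \emph{age} of a parcel is the number of moves it has made. At cell $c$, the parcels of user $k$ have ages $r=0,\dots,c_k-1$. We claim that, for each such $r$ and each $\Ac\not\ni k$, the number of them with age $r$ and label $\Ac$ is
\begin{align}\label{eq:count}
mR_k\Pr(A_r=\Ac)+o(m).
\end{align}
For $r=0$ this follows from \eqref{eq:placement}. For $r\ge1$, these parcels come from the parcels of age $r-1$ at the earlier cell $c-e_k$. The seating there is fixed before the frame starts, and distinct parcels of user $k$ sit in distinct slots. Given the past, they therefore see i.i.d.\ states. A parcel with label $\Ac'$ and state $S$ moves on with label $\Ac$ exactly when $\Ac'\cup S=\Ac$. This is the transition from $A_{r-1}$ to $A_r$, so the law of large numbers gives \eqref{eq:count}.

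Summing \eqref{eq:count} over $r$, user $k$ has at most $mR_k\mu(\Ac)+o(m)$ parcels with label $\Ac$ at cell $c$. By \eqref{eq:geometric}, it has at most $mR_kw_{\{k\}}+o(m)$ parcels there in all. Each slot type has a margin of $m/B$ slots. With probability tending to $1$, the parcels that are not full thus find their seats by \eqref{eq:each}, and enough seats remain for the full ones by \eqref{eq:total}. This completes the induction.

The parcels of user $k$ leave the grid only from the $B^{K-1}$ cells with $c_k=B$. Since $R_kw_{\{k\}}\le1$, at most $KmB^{K-1}+o(m)$ parcels enter the final phase. Each needs a geometric number of slots with mean at most $1/(1-\max_k\delta_k)$. By the law of large numbers, $\lceil\gamma mB^{K-1}\rceil$ slots suffice with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
By Lemmas~\ref{lem:decode} and~\ref{lem:count}, the error probability vanishes as $m\to\infty$. The length of the scheme is
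\[
n=B^K\sum_{\Jc\ne\emptyset}\bigl\lceil m(t_{\Jc}+1/B)\bigr\rceil+\lceil\gamma mB^{K-1}\rceil
=mB^K\Bigl(1+\frac{2^K-1+\gamma}{B}\Bigr)+O(1).
\]
Since $F_k=\lceil mB^KR_k\rceil$, the vector $\Rv/\bigl(1+(2^K-1+\gamma)/B\bigr)$ is achievable. Letting $B\to\infty$ proves Theorem~\ref{thm:ordered}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Extensions}\label{sec:ext}

Independence across users was needed only to evaluate $w_{\Ic}$ and to prove \eqref{eq:termwise}. Let the i.i.d.\ states have any law with $\delta_k=\Pr(k\notin S_1)<1$. Let $A_0$ have any law, and take any uncoded placement, independent of the file contents, that satisfies \eqref{eq:placement} in mean and in probability. With
\[
w_{\Ic}=\frac{\Pr(A_0\cap\Ic=\emptyset)}{\Pr(S_1\cap\Ic\ne\emptyset)},
\]
the converse, identity \eqref{eq:geometric}, and Theorem~\ref{thm:ordered} hold with the same proofs.

For $K\le3$, every rate vector is still ordered. If the laws of $A_0$ and $S_1$ are invariant under permutations of the users, then $\mu(\Ac)$ depends only on $|\Ac|$, and numbering the users by decreasing rate gives \eqref{eq:ordered}. In both situations, \eqref{eq:region} is therefore the rate region.

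For example, the centralized placement of \cite{MN14} makes $A_0$ uniform over the sets of some size $b$. With independent erasures of probability $\delta$, we obtain
\[
\sum_{k=1}^{K-b}\frac{\binom{K-k}{b}\big/\binom{K}{b}}{1-\delta^k}\,R_{\pi_k}\le1\qquad\text{for all }\pi,
\]
which is \cite[Theorem 4]{GKY16}. Taking $A_0=\emptyset$ gives the three-user and symmetric capacity regions of \cite{Wang12,GGT13} over every field.

\section{Numerical Example}\label{sec:example}

The following example shows the role of the full parcels. Let $K=3$, $p_1=p_2=p_3=\frac12$, and $(\delta_1,\delta_2,\delta_3)=(0,0,\frac12)$. Then $\mu(\{1,2\})=\frac58$, and $\mu(\Ac)=\frac18$ for every other $\Ac\subsetneq[3]$. The vector $\Rv=(\frac87,\frac87,\frac47)$ is not one-sided fair. It satisfies \eqref{eq:region}, with equality for $\pi=(3,1,2)$. Lemma~\ref{lem:time} gives
\[
t_{\{1\}}=t_{\{2\}}=t_{\{1,2\}}=t_{\{1,3\}}=t_{\{2,3\}}=\tfrac{2}{14},\qquad t_{\{3\}}=\tfrac1{14},\qquad t_{\{1,2,3\}}=\tfrac3{14}.
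\]
The full parcels of user $3$ need a share $R_3\mu(\{1,2\})=\frac5{14}$ of the frame. Sending all of them in slots of type $\{1,2,3\}$ would raise the total time to $\frac87$. However, user $3$ has spare seats worth $\frac1{14}$ in each of the types $\{1,3\}$ and $\{2,3\}$, and these absorb the excess exactly.

\section{Conclusion}

We proved the rate region of \cite{GKY16} in all three of its cases, from one geometric series and one code that only adds packets. The grid replaces the linear algebra of earlier schemes by back-substitution. The price is a long block, since the relative overhead is of order $1/B$ while the number of frames is $B^K$. It would be interesting to find a shorter arrangement with the same triangular structure. The proof does not decide whether \eqref{eq:region} is sufficient for rate vectors that are not ordered, which can exist only when $K\ge4$.

\end{document}
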